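# No phase transition separates the two polaron flavors of a dilute Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** An impurity that self-localizes in a Bose-Einstein condensate (BEC) can form a Landau-Pekar polaron or a bubble. A smooth crossover between them has been inferred from numerical solutions of two coupled Gross-Pitaevskii equations. We prove it, keeping the full nonlinear response of the BEC. When the impurity's decay length does not exceed the coherence length, the stable state is unique and analytic in the couplings, and its central depletion increases strictly with the BEC density. For small gas parameter we obtain the whole phase diagram. Its only singular line is the first-order onset of self-localization.

---

A particle that repels a BEC strongly enough can be trapped by the depletion it creates [1–4]. Blinova, Boshier, and Timmermans [5] reduced the product-state theory of this effect to two coupling constants. Their numerical solutions pass smoothly from a Landau-Pekar polaron, which barely deforms the BEC, to a bubble, which expels it. The energy is not convex, however, so a smooth computed branch does not exclude a competing minimum and a jump between the two.

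Existence questions for these and related equations are studied in Refs. [6,7]. Uniqueness has recently been settled for a *linearly* responding medium. Chen and Wang [8] proved it at fixed eigenvalue, and Ref. [9] obtained the sharp binding threshold, uniqueness at fixed norm, and monotonicity of the norm for the equivalent Yukawa self-interaction. That limit contains neither the crossover nor the bubble. Here we treat the nonlinear condensate at arbitrary depletion. The new ingredients are a monotone ratio of the two wavefunctions and bounds on the BEC response that remain valid as it saturates.

*The system:* An impurity of mass $m_I$ lies in a three-dimensional BEC of density $\rho$ and boson mass $m_B$. The scattering lengths $a_{BB},a_{IB}$ are positive, and $\xi=(16\pi\rho a_{BB})^{-1/2}$ is the coherence length. The couplings of Ref. [5] are

$$\alpha=\frac{m_B}{m_I}\sqrt{\rho a_{BB}^3},\qquad \beta=\sqrt{\frac{\pi\rho a_{IB}^4}{a_{BB}}}\Big(1+\frac{m_I}{m_B}\Big)\Big(1+\frac{m_B}{m_I}\Big).$$

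We measure lengths in units of $d=[4\pi\rho a_{IB}(1+m_I/m_B)]^{-1/2}$ and use the equivalent pair

$$\nu=\frac{d^2}{2\xi^2}=2\pi^{1/4}\sqrt{\alpha/\beta},\qquad M=4\pi\beta\sqrt{2\nu}.$$

Write the BEC and impurity wavefunctions as $\sqrt\rho\,p$ and $u/\sqrt{Md^3}$. Phases only add kinetic energy, so we take $p,u\ge0$. Set

$$q=1-p,\qquad v=1-p^2,\qquad n=u^2 .$$

Relative to a delocalized impurity, and in units of its mean-field energy, the product state has energy $E/M$, where

$$E=T_B+U+T_I-V, \tag{1}$$

$$T_B=\int|\nabla p|^2,\quad U=\frac\nu2\int v^2,\quad T_I=\int|\nabla u|^2,\quad V=\int nv .$$

A ground state minimizes $E$ over $q,u\in H^1(\mathbb R^3)$ with $\int n=M$. Spreading out $u$ shows that $\inf E\le0$. The stationarity conditions are

$$\Delta p=(n-\nu v)p,\qquad \Delta u=(\varepsilon-v)u. \tag{2}$$

The impurity has decay length $d/\sqrt\varepsilon$, which is at most $\xi$ exactly when $\varepsilon\ge2\nu$.

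A *state* will mean a solution of (2) with $q,u\in H^1$, $0<p<1$, $u>0$ and $0<\varepsilon<1$. States and their derivatives decay exponentially to the homogeneous solution. In the variables $(q,u)$, the off-diagonal derivatives of the nonlinearity equal $2pu>0$, and its Jacobian at zero is $\mathrm{diag}(-2\nu,-\varepsilon)$. By the moving-plane theorem [10], positive decaying solutions of such a system are radial about a common center and strictly decreasing. We put that center at the origin, so that $p'>0$ and $u'<0$ for $r>0$.

A ground state exists whenever $\inf E<0$. Indeed, replacing $p$ by $\min(p,1)$ and rearranging $q,u$ symmetrically does not raise $E$, and $V$ is weakly continuous on radial $H^1$. The weak limit of a minimizing sequence therefore has $E<0$. It has the full norm $M$, since otherwise scaling up $u$ would lower $E$ further. Every ground state is a state, by the maximum principle and $\varepsilon M=V-T_I=T_B+U-E>0$.

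Linearizing the first of Eqs. (2) gives the BEC response $\delta v=K\delta n$, with

$$K=2pA^{-1}p,\qquad A=-\Delta+n-\nu v+2\nu p^2 .$$

Writing $\langle f,h\rangle=\int fh$, we have

$$\langle px,Apx\rangle=\int\big(p^2|\nabla x|^2+2\nu p^4x^2\big). \tag{3}$$

Hence $A$ is invertible and $0\le K\le1/\nu$. Eliminating $\delta p$ from the second variation of $E+\varepsilon M$ leaves

$$L=-\Delta+\varepsilon-v-2uKu,$$

which we consider on radial functions. Its essential spectrum starts at $\varepsilon$, and $\langle u,Lu\rangle<0$. Call a state *admissible* if $L$ has only one negative eigenvalue. Every state that locally minimizes $E$ at fixed $M$ is admissible, because then $L\ge0$ on $u^\perp$.

*Phase diagram:* Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^2$ in $H^1(\mathbb R^3)$. It is unique, and $-\Delta+1-2Q$ is invertible on radial functions [11]. Put $N=\int Q^2$ and $\beta_*=N/8\pi$. The known value $N\approx131$ [12], on which no proof depends, gives $\beta_*\approx5.2$. We prove three statements, with uniqueness understood up to translation.

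**(I)** For $0<2\nu\le\varepsilon<1$ there is exactly one admissible state. It is real analytic in $(\nu,\varepsilon)$ and has $E<0$. With $s^2=M^{-1}\int p^2n<1$,

$$\frac{\partial M}{\partial\varepsilon}\ge\frac{M(1-s)^3}{8\varepsilon(1-\varepsilon)(1+s)}>0,\qquad \frac{\partial v(0)}{\partial\varepsilon}\ge\frac{p(0)^2}{1-\varepsilon}>0. \tag{4}$$

As $\varepsilon\to1$, $M\to\infty$ and $v(0)\to1$.

**(II)** The ground state exists, is unique, and is real analytic in $(\alpha,\beta)$ throughout the region

$$2\pi^{1/4}\sqrt{\frac\alpha\beta}+\frac{7\sqrt\pi}{4\beta}<\frac{32\sqrt2}{189}. \tag{5}$$

**(III)** There is no ground state for $\beta\le\beta_*$. There is an $\alpha_0>0$ such that each $\alpha<\alpha_0$ has a single threshold,

$$\beta_c=\beta_*+\frac{\pi^{1/4}}{4\pi}\sqrt{\frac{\alpha}{\beta_*}}\int Q|\nabla Q|^2+O(\alpha). \tag{6}$$

Below $\beta_c$ the infimum is zero and is not attained. For every $\beta\ge\beta_c$ the ground state exists and is unique, and it is real analytic for $\beta>\beta_c$. The onset is of first order.

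The leading term $\beta_*$ is the threshold of the linear theory [9], and we claim nothing new for that limit.

*Impurity and BEC profiles:* Define

$$S=T_B+U,\qquad Z=\int|\nabla\ln p|^2\ge T_B,\qquad W=\int p^2n=M-V .$$

Multiplying Eqs. (2) by $v/p$ and $u$, respectively, gives

$$V=2U+T_B+Z=T_I+\varepsilon M. \tag{7}$$

Stationarity under dilation of both fields, and of $u$ alone, gives

$$2T_I=T_B+3U=2\int n\,rpp'. \tag{8}$$

It follows that

$$E+\varepsilon M=S,\quad \varepsilon M=\tfrac12S+Z,\quad V\ge2S,\quad V-2T_I=Z-U. \tag{9}$$

Until the discussion of the threshold we assume $\varepsilon\ge2\nu$. We first show that

$$q/u\ \text{ is nondecreasing in } r. \tag{10}$$

The Wronskian $J=r^2u^2(q/u)'$ vanishes at $0$ and at $\infty$. Equations (2) give

$$J'=r^2upq^2\Big(\Theta-\frac{u^2}{q^2}\Big),\qquad \Theta=\frac{1-\varepsilon}{p}-\frac{\varepsilon-2\nu}{1-p}+1-\nu .$$

Here $\Theta$ decreases strictly with $r$. On a maximal interval where $J<0$, the ratio $u/q$ increases, so $J'$ can change sign only from positive to negative. Then $J$ cannot fall from zero and return to zero. No such interval exists, which proves (10).

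In particular, $p'\le-qu'/u$. Multiply this by $nrF/q$, where $F=\frac23q-\frac12q^2\ge0$, and integrate by parts:

$$\int n\,rp'\Big(\frac Fq-\frac12\frac{dF}{dp}\Big)\le\frac32\int nF .$$

The bracket equals $p$, so the left side is $T_I$ by (8). Using $v=2q-q^2$ and (9),

$$Z-U\ge\tfrac12\int nq^2\ge\tfrac12(1-s)^2M. \tag{11}$$

The last step is $\|qu\|_2\ge\|u\|_2-\|pu\|_2$. Since $Z>U$ and $Z\ge T_B$, we have $E=S/2-Z<0$.

*BEC response:* Call a radial function $f$ of *type* $(+,-)$ if $f\ge0$ for $r<r_0$ and $f\le0$ for $r>r_0$, for some $r_0\in[0,\infty]$. We use two standard facts [13].

(a) If $f$ has this type, $\int f=0$, and $b$ is nonincreasing, then $\int bf\ge0$. This follows from $[b-b(r_0)]f\ge0$.

(b) $A^{-1}$ and $K$ preserve both positivity and this type. The radial Green function of $A$ is $\phi_-(r_<)\phi_+(r_>)$, with $\phi_\pm>0$ and $\phi_-/\phi_+$ increasing. For $0<r_1<r_2$, the ratio of the kernels at $r_1$ and $r_2$ is therefore nonincreasing in the integration variable. If $c>0$ is its value at $r_0$, then $(A^{-1}f)(r_1)\ge c\,(A^{-1}f)(r_2)$, which excludes a sign change from negative to positive.

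The Green function also acts on bounded and on integrable functions. From $Ap=2\nu p^3$ we get $\nu Kp^2=p^2$, so

$$g:=v-\nu Kv=1-\nu K1. \tag{12}$$

The central claim is that

$$g-RKn\ \text{ has type }(+,-)\text{ for every }R\ge0. \tag{13}$$

Suppose instead that it is negative at $r_1$ and positive at some $r_2>r_1$. Choose $r_*$ between them and set $a=1+1/p(r_*)$. The function $v-apq=q[1-p/p(r_*)]$ is positive at $r_1$ and negative at $r_2$. Subtracting it from $g-RKn$ leaves

$$apq-K(\nu v+Rn)=pA^{-1}\big[aAq-2p(\nu v+Rn)\big],$$

which is thus still negative at $r_1$ and positive at $r_2$. But $Aq=n-\nu q^2(1+2p)$, so the bracket divided by $n$ is

$$a-2Rp-\nu\frac{q^2}{n}\Big[a(1+2p)+\frac{2p(1+p)}{q}\Big].$$

This decreases with $r$, by (10). The bracket has type $(+,-)$, contradicting (b).

We next bound two matrix elements of $K$. Write $Kn=2p^2h$, so that $h\ge0$ and $A(ph)=pn$. Let $H=\int p^2nh$, which equals the form (3) at $x=h$. Substituting $p^2n=p\Delta p+\nu p^2v$ gives

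$$H=-\int p\nabla p\cdot\nabla h-\int h|\nabla p|^2+\nu\int p^2vh\le\sqrt{SH},$$

where we dropped the middle term and used the Cauchy-Schwarz inequality. Hence

$$\langle n,Kn\rangle=2H\le2S. \tag{14}$$

For the second bound, let

$$\kappa=1+\frac{p^2\ln p^2}{v}=\sum_{j\ge1}\frac{v^j}{j(j+1)},$$

which is positive and decreasing in $r$. Direct differentiation gives $A(-p\ln p)=p\,[n+(p'/p)^2-\nu v\kappa]$. Since $K$ preserves positivity,

$$Kn\le v-v\kappa+\nu K(v\kappa),\qquad\text{so}\qquad \langle v,Kn\rangle\le\langle v,v\rangle-\langle v\kappa,g\rangle .$$

By (13) with $R=0$, we have $\langle v\kappa,g\rangle\ge\kappa(r_0)\langle v,g\rangle$, where $r_0$ is the point at which $g$ changes sign. This is nonnegative because $K\le1/\nu$. Therefore $\langle n,g\rangle\ge V-2U=T_B+Z$. From now on we fix

$$R=\frac{\langle n,g\rangle}{\langle n,Kn\rangle}\ge\frac{T_B+Z}{2S}>0. \tag{15}$$

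For this $R$, the function $n(g-RKn)$ has type $(+,-)$ and zero integral. Fact (a) gives, whenever the integrals converge,

$$\langle nb,g\rangle\ge R\,\langle nb,Kn\rangle\qquad\text{for nonincreasing }b. \tag{16}$$

*Absence of zero modes:* We show that $L$ is invertible at an admissible state. Reduction to a monotone eigenvector is also used for linear media in Refs. [8,14].

Differentiating Eqs. (2) under a dilation gives, for $w_D=u+ru'$,

$$K(uw_D-\nu v)=\tfrac12rv',\qquad Lw_D=2u(g-\varepsilon). \tag{17}$$

Consider radial functions $b$ modulo constants, with the Hilbert norm

$$(b,b)=\int nb'^2=\langle ub,(-\Delta+\varepsilon-v)ub\rangle .$$

Because $u$ is an isolated ground state, this norm controls $ub$ in $H^1$ up to a multiple of $u$. Choose the representative with $\langle nb,Kn\rangle=0$, and define $\mathcal T$ by

$$-\nabla\cdot(n\nabla\mathcal Tb)=2nK(nb).$$

Then $(b,\mathcal Tb)=2\langle nb,Knb\rangle$, so $\mathcal T$ is compact, self-adjoint and nonnegative. For a constant $c$,

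$$\langle u(b+c),Lu(b+c)\rangle=(b,b)-(b,\mathcal Tb)-2c^2\langle n,Kn\rangle .$$

Admissibility thus means $\|\mathcal T\|\le1$, and $L$ is invertible if $\|\mathcal T\|<1$.

If $b$ is nonincreasing, then $nK(nb)$ has type $(+,-)$ and zero integral. Its integral over every centered ball is nonnegative, so $\mathcal Tb$ is nonincreasing. In other words, $\mathcal T$ preserves positivity of $-b'$. Replacing $-b'$ by $|b'|$ cannot lower its Rayleigh quotient, so it has a nonincreasing top eigenvector $b$.

If $\|\mathcal T\|=1$, then $L(ub)=0$. Pairing with $w_D$ and using (12) and (17),

$$0=\langle nb,g-\varepsilon\rangle=(1-\varepsilon)\langle nb,g\rangle-\varepsilon\nu\int K(nb).$$

The first term is nonnegative by (16). Applying (a) to $nK(nb)$ and the strictly decreasing function $-1/n$ gives $\int K(nb)<0$. This is a contradiction, so

$$\|\mathcal T\|<1. \tag{18}$$

Equations (2) are polynomial on radial $H^2\times H^2$. The implicit function theorem now gives a locally unique analytic family through every admissible state. Nearby solutions have $p>0$ by uniform closeness, $u>0$ because the lowest eigenvalue of $-\Delta-v$ is simple and isolated, and $q>0$ by the maximum principle. They remain admissible by continuity of the spectrum.

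*Landau-Pekar limit:* To prove global uniqueness we continue every admissible state to one solvable point, as in Refs. [8,15]. Put

$$\lambda=2\nu,\qquad \varepsilon=\lambda\eta,\qquad (q,u,v)(\mathbf x)=\lambda\,(\tilde q,\tilde u,\tilde v)(\sqrt\lambda\,\mathbf x).$$

Energies scale as $S=\lambda^{3/2}\tilde S$, and $\tilde M=M/\sqrt\lambda=4\pi\beta$. With $p=1-\lambda\tilde q$, Eqs. (2) become

$$(-\Delta+1)\tilde q=p\tilde u^2+\lambda(1+\tfrac12p)\tilde q^2,\qquad(-\Delta+\eta)\tilde u=(1+p)\tilde q\tilde u. \tag{19}$$

These equations are regular at $\lambda=0$.

We need a compactness property. The quantity $\tilde S$ controls $\|\tilde q\|_{H^1}^2$, and $\tilde T_I\le\frac32\tilde S$ by (8). Equations (7) and (9) and the Gagliardo-Nirenberg inequality give

$$\max(\eta\tilde M,\,2\tilde S)\le\tilde V\le\|\tilde v\|_2\|\tilde u\|_4^2\le C\tilde S^{5/4}\tilde M^{1/4}. \tag{20}$$

Consider states with $\tilde S$ and $\lambda$ bounded and $\eta$ in a compact subset of $(0,\infty)$. By (20), $\tilde M$ is bounded above and $\tilde S$ is bounded away from zero. Radial $H^1$ embeds compactly in $L^4$, so (19) yields a subsequence converging in $H^2$ to a nonzero solution. The limit is positive by the maximum principle. For $\lambda>0$ it is a state, and admissibility passes to the limit.

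At $(\lambda,\eta)=(0,1)$, Eqs. (19) give $(-\Delta+1+\sqrt2\tilde u)(\tilde u-\sqrt2\tilde q)=0$. The only positive radial solution is therefore $(\tilde q,\tilde u)=(Q/2,Q/\sqrt2)$. For $X=2\delta\tilde q$ and $Y=\sqrt2\,\delta\tilde u$, the linearized equations decouple:

$$\begin{aligned}(-\Delta+1-2Q)(X+2Y)&=-2Q\,\delta\eta,\\ (-\Delta+1+Q)(X-Y)&=Q\,\delta\eta.\end{aligned} \tag{21}$$

Both operators are invertible on radial functions. A locally unique analytic family of solutions thus passes through this point.

Now take any admissible state. Since $S=E+\varepsilon M$ is stationary,

$$\partial_\varepsilon S=M,\qquad\partial_\nu S=U/\nu\le S/\nu .$$

First raise $\nu$ to $\varepsilon/2$ at fixed $\varepsilon$, which keeps $S$ bounded. Then lower $\varepsilon$ along $\varepsilon=2\nu$. On this line (9) gives

$$\varepsilon\frac{dS}{d\varepsilon}=\tfrac12S+Z+U\ge\tfrac32S,$$

so $\tilde S$ stays bounded as $\varepsilon\to0$. Compactness and (18) allow continuation along the whole path, and the state converges to $(Q/2,Q/\sqrt2)$. Two distinct admissible states at the same parameters could never merge on the way, yet both would enter the locally unique family. Hence there is at most one.

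For existence, let $p$ vanish in a ball of radius $r_c$ and place the impurity in its lowest Dirichlet mode. This gives

$$\inf E/M\le-1+\pi^2/r_c^2+C(r_c,\nu)/M .$$

Ground states therefore exist at large $M$, and they have $\varepsilon>-E/M\to1$. They can be continued down to $\varepsilon=2\nu$, because $S$ decreases in that direction. The branch thus covers $2\nu\le\varepsilon<1$ and contains arbitrarily large $M$. Also $\Delta u(0)\le0$ implies $v(0)\ge\varepsilon$.

*The crossover:* To finish (I), it remains to prove (4). The derivative $w=\partial_\varepsilon u$ satisfies $Lw=-u$. Define $B$ by

$$uB=2(1-\varepsilon)w+w_D .$$

Equations (12) and (17) give

$$-\nabla\cdot(n\nabla B)=2nK(nB-\nu),\qquad\text{hence}\qquad\langle nB-\nu,Kn\rangle=0. \tag{22}$$

Write $B=b+c$ with $\langle nb,Kn\rangle=0$, so that $c=\nu\langle1,Kn\rangle/\langle n,Kn\rangle>0$. Then $b=\mathcal Tb+b_0$ modulo constants, where

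$$-\nabla\cdot(n\nabla b_0)=2nK(cn-\nu).$$

The right side has type $(+,-)$ and zero integral, so $b_0$ is nonincreasing. By (18), $b=\sum_{j\ge0}\mathcal T^jb_0$. Thus $B$ is nonincreasing.

The ratio $v/n=(q^2/n)(1+p)/q$ increases, by (10). We may therefore apply (16) to $B-\nu v/n$. With (22) and $\nu Kp^2=p^2$, this gives

$$\langle nB-\nu v,g\rangle\ge R\,\langle nB-\nu v,Kn\rangle=RW. \tag{23}$$

Next, $\langle w,Lw_D\rangle=-\langle u,w_D\rangle=M/2$. By (17) this reads

$$\varepsilon\,\partial_\varepsilon M=2\langle uw,g\rangle-M/2 .$$

Integration by parts with (7), (8) and (17) also yields

$$\begin{aligned}\langle uw_D-\nu v,g\rangle&=\langle uw_D-\nu v,v\rangle-\tfrac\nu2\langle rv',v\rangle\\&=\big(T_I-\tfrac12V-2U\big)+\tfrac32U=-\tfrac12Z .\end{aligned}$$

Insert $2(1-\varepsilon)w=uB-w_D$, and use (23) and $(1-\varepsilon)M=W+T_I$. We obtain

$$2\varepsilon(1-\varepsilon)\,\partial_\varepsilon M\ge(2R-1)W+Z-T_I .$$

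Equation (15) gives $2R-1\ge(Z-U)/S$, and (8) gives $T_I=U+S/2$. Finally use $S\le V/2$, the bound (11), $W=s^2M$ and $V=(1-s^2)M$:

$$\begin{aligned}2\varepsilon(1-\varepsilon)\,\partial_\varepsilon M&\ge(Z-U)\Big(1+\frac{2W}V\Big)-\frac V4\\&\ge M\Big[\frac{(1-s)^2(1+s^2)}{2(1-s^2)}-\frac{1-s^2}{4}\Big]=\frac{M(1-s)^3}{4(1+s)} .\end{aligned}$$

This is the first inequality in (4).

For the second, $\partial_\varepsilon v=2K(uw)$ and (17) give

$$(1-\varepsilon)\,\partial_\varepsilon v=K(nB-\nu)+p^2-\tfrac12rv' .$$

Since $B-\nu/n$ decreases, $K(nB-\nu)$ has type $(+,-)$. It is orthogonal to $n$, so it is nonnegative at the origin. Setting $r=0$ completes the proof of (I).

To prove (II), take the trial functions $q=2\nu a\,e^{-\nu r^2/2}$ and $u\propto e^{-\nu r^2/2}$. A sign change of $p$ is harmless, since $|p|$ has the same energy. For $0\le q\le4$ we have $v^2\le4q^2$, and the Gaussian integrals give

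$$\frac{E}{2\nu M}\le\frac34-2\Big(\frac23\Big)^{3/2}a+\frac{a^2}{\sqrt2}\Big(\nu+\frac{7\sqrt\pi}{4\beta}\Big).$$

The optimal $a$ has $2\nu a<2$, and it makes the right side less than $-1$ exactly under condition (5). Ground states then exist, and each has $\varepsilon>-E/M>2\nu$. They lie on the branch of (I), on which $\partial_\varepsilon M>0$. This gives uniqueness, and the inverse function theorem gives analyticity.

*Self-localization threshold:* We now prove (III). For $0\le p\le1$ and $v\not\equiv0$,

$$\tilde S>\tfrac14\int\big(|\nabla\tilde v|^2+\tilde v^2\big)\ge\tfrac12\|\nabla\tilde v\|_2\|\tilde v\|_2 .$$

The sharp Gagliardo-Nirenberg inequality [16] is $\|f\|_3^6\le(4/N)\|\nabla f\|_2^3\|f\|_2^3$. Applying it to both fields,

$$\tilde V\le\|\tilde v\|_3\|\tilde u\|_3^2<\sqrt{2\tilde M/N}\,(\tilde S+\tilde T_I).$$

Thus $E>0$ when $\tilde M\le N/2$, that is, when $\beta\le\beta_*$. For $\beta>\beta_*$, small $\alpha$ implies uniformly small $\lambda$.

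Only ground states with $\eta<1$ lie outside (I). We claim that any sequence of them with $\lambda\to0$ converges to $(Q/2,Q/\sqrt2)$, with $\eta\to1$. The trial bound above keeps $\tilde M$ bounded, and $E\le0$ gives $\tilde S\le\eta\tilde M$. By (20), $\tilde S$, and hence $\eta$, stays away from zero. A subsequence therefore converges to a positive solution at $\lambda=0$, with $0<\eta\le1$. For this solution $\tilde V=2\tilde S$, so

$$\tilde E=\tilde T_I-\tilde V/2\le0 .$$

Suppose the limit has $\eta<1$. Its Wronskian obeys

$$J'=r^2\tilde u\tilde q^2\Big[2+\frac{1-\eta}{\tilde q}-\frac{\tilde u^2}{\tilde q^2}\Big].$$

The first two terms in the bracket now increase with $r$. The argument for (10), with signs reversed, shows that $\tilde q/\tilde u$ is nonincreasing, and it cannot be constant. Consequently

$$\tilde T_I=-\int\tilde u^2r\tilde q'>-\int r\tilde u\tilde u'\tilde q=\tfrac34\tilde V-\tfrac12\tilde T_I .$$

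This gives $\tilde E>0$, a contradiction, and proves the claim.

For small $\lambda$, all ground states therefore lie on one analytic curve. It consists of the branch (I), extended slightly below $\eta=1$ by the local family through $(Q/2,Q/\sqrt2)$.

We check that $M$ still increases on the extension. For $\delta\eta=1$, Eqs. (21) give $X+2Y=2Q+rQ'$ and $X-Y=y$, where $y=(-\Delta+1+Q)^{-1}Q$. Hence, at $(0,1)$,

$$\partial_\eta\tilde M=\langle Q,Y\rangle=\tfrac13\big(N/2-\langle Q,y\rangle\big).$$

Since $-\Delta+1\ge Q$, $\int Q=N$, and $y$ is not constant,

$$\langle Q,y\rangle\ge2\int Qy^2>\frac{2\langle Q,y\rangle^2}{N}.$$

Thus $\partial_\eta\tilde M>0$ at $(0,1)$, and by continuity nearby.

Along the curve $dE=-\varepsilon\,dM$, and $\tilde E=0$ at $(0,1)$. So $E$ has exactly one zero, at a norm $\tilde M_c(\lambda)$ that is analytic in $\lambda$. Above this norm $\inf E<0$, so a ground state exists, and it must be the unique point of the curve with that norm. Below it no point of the curve has $E\le0$, so the infimum is zero and is not attained. At $\tilde M_c$ the localized state attains the infimum zero, and $dE/dM$ jumps from $0$ to $-\varepsilon$.

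In the variables $(\tilde v,\tilde u)$, the parameter $\lambda$ enters the energy only through

$$\tilde T_B=\int\frac{|\nabla\tilde v|^2}{4(1-\lambda\tilde v)} .$$

Stationarity then gives $\tilde M_c=N/2+(\lambda/4)\int Q|\nabla Q|^2+O(\lambda^2)$. At fixed small $\alpha$, the function $4\pi\beta-\tilde M_c(\lambda)$, with $\lambda=4\pi^{1/4}\sqrt{\alpha/\beta}$, increases strictly for $\beta\ge\beta_*$. Its single zero is (6). This completes the proof of (III).

*Experimental realization:* Raising the BEC density at fixed scattering lengths holds $\nu$ fixed and increases $M\propto\sqrt\rho$. By (4), the central depletion $v(0)$ rises strictly along the branch. For small $\nu$ it starts near $2\nu Q(0)$ and tends to one. It therefore crosses each of the values $0.1$ and $0.9$, which delimit the two flavors in Ref. [5], exactly once. A Feshbach ramp of $a_{IB}$ changes $\beta$ at fixed $\alpha$, and it meets no singularity in the regions of (II) and (III). Reference [5] estimates that cold atoms reach $10^{-7}\lesssim\alpha\lesssim10^{-1}$. Condition (5) holds in this entire range for $\beta\ge34$, and for $\beta\ge15$ when $\alpha\le10^{-3}$.

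These results have two limitations. We have no numerical value for $\alpha_0$. For $\alpha\ge\alpha_0$, a further transition involving a state with $\varepsilon<2\nu$ is not excluded in the bounded interval of $\beta$ between $\beta_*$ and the region (5). Also, the results concern stationary states of the product-state theory. They do not bound ramp rates, and they omit impurity-boson correlations, which can shift or suppress self-localization [17].

*Conclusion:* In the nonlinear coupled Gross-Pitaevskii theory, the Landau-Pekar polaron and the bubble are the two ends of one analytic branch. This branch has no fold, and no competing stable state whose decay length is at most the coherence length. For small gas parameter it contains every ground state once it is extended to the threshold (6), which is then the only phase boundary.
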